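\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Er}{\mathbf{E}_{\mathrm{rand}}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{The minimum of the Riemann zeta function on short intervals near the critical line}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the minimum of $|\zeta(1/2+\alpha+it)|$ on a random interval of length two at height $T$, as $\alpha\to0$. Bui, Florea and Heycock conjectured that it has order $\alpha(\log\frac1\alpha)^{3/4}$ in probability whenever $\alpha\log T\gg1$. We prove this unconditionally for $\alpha\log T\geq1000\log\log T$, and on the Riemann hypothesis for $\alpha\log T\geq(\log\log T)^{1/2+\varepsilon}$. On the Riemann hypothesis we also prove the conjectured upper bound in the entire range. The main tool is a discrepancy estimate, with a relative error, for the joint distribution of sums over primes at many scales.
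\end{abstract}

\section{Introduction}

The values of the Riemann zeta function $\zeta(s)$ on a vertical line are modelled by a random Euler product. The Bohr--Jessen theorem and Selberg's central limit theorem confirm this at a single random point. Extreme values on a random interval are a finer test, since they depend on rare events at many scales at once.

Let $t$ be uniformly distributed on $[T,2T]$, and write $\PP$ and $\E$ for the corresponding probability and expectation. Fyodorov, Hiary and Keating \cite{FHK} predicted that
\[
\max_{|h|\leq1}\log|\zeta(\tfrac12+i(t+h))|-\log\log T+\tfrac34\log\log\log T
\]
is bounded in probability. The leading term was obtained by Najnudel \cite{N} on the Riemann hypothesis (RH), and unconditionally by Arguin, Belius, Bourgade, Radziwi\l\l\ and Soundararajan \cite{ABBRS}. Harper \cite{H2} proved an upper bound with the correct second term. Arguin, Bourgade and Radziwi\l\l\ \cite{ABR1,ABR2} proved the boundedness in probability.

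For small values one has to move off the critical line. Let $\alpha=\alpha(T)>0$ tend to zero, and define
\[
M_\alpha(t):=\min_{|h|\leq1}|\zeta(\tfrac12+\alpha+i(t+h))|,\qquad
\omega(\alpha):=\alpha\Big(\log\frac1\alpha\Big)^{3/4}.
\]
Recently, Bui, Florea and Heycock \cite{BFH} conjectured that if $\alpha\log T\gg1$, then for each $\varepsilon>0$ there is a $C$ such that
\begin{align}
\PP[M_\alpha(t)\leq C\omega(\alpha)]&\geq1-\varepsilon,\label{upper}\\
\PP[M_\alpha(t)\geq C^{-1}\omega(\alpha)]&\geq1-\varepsilon\label{lower}
\end{align}
for all large $T$. Assuming RH, they proved that $M_\alpha(t)=\alpha^{1+o(1)}$ in probability, provided that $\alpha\log T/\log\log T\to\infty$ and $\alpha\ll(\log T)^{-\delta}$ for some fixed $\delta>0$.

Our first theorem proves the conjecture in a range that contains theirs, and it does not need RH.

\begin{thm}\label{thm:uncond}
Suppose that $\alpha\to0$ and $\alpha\log T\geq1000\log\log T$. For each $\varepsilon>0$ there is a $C$ such that \eqref{upper} and \eqref{lower} hold for all large $T$.
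\end{thm}

\begin{cor}
Let $0<\theta<1$ be fixed. Then
\[
\min_{|h|\leq1}\log\Big|\zeta\Big(\frac12+\frac1{(\log T)^\theta}+i(t+h)\Big)\Big|
+\theta\log\log T-\frac34\log\log\log T
\]
is bounded in probability as $T\to\infty$.
\end{cor}

With RH we can go closer to the critical line.

\begin{thm}\label{thm:RH}
Assume RH. Suppose that $\alpha\to0$ and $\alpha\log T\geq c_0$ for a fixed $c_0>0$. For each $\varepsilon>0$ there is a $C=C(\varepsilon,c_0)$ such that the following hold for all large $T$.
\begin{enumerate}
\item The upper bound \eqref{upper} is true.
\item If $\alpha\log T\geq(\log\log T)^{1/2}(\log\log\log T)^2$, then the lower bound \eqref{lower} is true.
\item If $\alpha\log T\geq c_0(\log\log T)^\kappa$ for a fixed $0\leq\kappa\leq1/2$, then
\[
\PP\big[M_\alpha(t)\geq\alpha^{1-\kappa+1/(4-4\kappa)+\varepsilon}\big]\geq1-\varepsilon.
\]
\end{enumerate}
\end{thm}

One part of the conjecture is left open. We do not prove \eqref{lower} when $\alpha\log T$ lies between a constant and $(\log\log T)^{1/2+o(1)}$. There we have only the weaker third assertion. The obstacle is the possible clustering of zeros, and we locate it at the end of Section \ref{sec:zeta}.

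The proofs have two major steps. The first is to find the maximum of a sum over primes that approximates $-\log|\zeta|$. From now on we assume that $\alpha\to0$ and $\alpha\log T\geq c_0$, and we put
\[
L=\log T,\qquad c=\alpha L,\qquad n=\lfloor\log(1/\alpha)\rfloor,\qquad m_n=n-\tfrac34\log n.
\]
Then $n\to\infty$, $n\leq\log L+O(1)$ and $\log\omega(\alpha)=-m_n+O(1)$. We call a function $w\geq0$ an \emph{admissible weight of length $\lambda$} if $w(\xi)=0$ for $\xi>\lambda$ and
\begin{equation}\label{adm}
w(\xi)\ll e^{-\alpha\xi},\qquad w(\xi)=1+O(\alpha\xi)\qquad(\xi>0).
\end{equation}
Constants may depend on $c_0$ and on the constants in \eqref{adm}. For $1\leq k<n$ let $\mathcal P_k$ be the set of primes with $e^{k-1}<\log p\leq e^k$. Let $\mathcal P_n$ be the set of primes with $\log p>e^{n-1}$. Define
\[
Y_k(h):=-\Re\sum_{p\in\mathcal P_k}\frac{w(\log p)}{p^{1/2+i(t+h)}},\qquad S_k(h):=Y_1(h)+\cdots+Y_k(h).
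\]
For an integer $j\geq1$, a \emph{$j$-cell} is an interval $[aj^{-2},(a+1)j^{-2})$ with $a\in\mathbf Z$. Let $\nu$ be the Gaussian measure $\pi^{-1/2}e^{-y^2}dy$.

\begin{thm}\label{thm:disc}
Let $w$ be admissible of length $L/100$, let $K$ be a large even integer, and let $T$ be large in terms of $K$. For $K<k\leq n-K$ put $j_k=\min(k-K/2,n-k)$, and let $I_k$ and $I_k'$ be $j_k$-cells contained in $[-j_k^{1/5},j_k^{1/5}]$. Then for $|h|\leq1$,
\[
\PP\big[Y_k(h)\in I_k\text{ for all }k,\ |S_n(h)-S_{n-K}(h)|\leq K\big]
=\big(1+O(K^{-1})\big)\prod_k\nu(I_k).
\]
If also $|h'|\leq1$ and $|h-h'|\geq e^{-K/2}$, then
\[
\PP\big[Y_k(h)\in I_k,\ Y_k(h')\in I_k'\text{ for all }k\big]
\leq\big(1+O(K^{-1})\big)\prod_k\nu(I_k)\nu(I_k').
\]
\end{thm}

At each scale we use characteristic functions and Beurling--Selberg functions. This is the discrepancy method of Tsang \cite{Ts} and of Lamzouri, Lester and Radziwi\l\l\ \cite{LLR}, which Ha and Lee \cite{HL} applied near the critical line. We combine the scales by the inequality behind the Brun--Hooley sieve \cite{FH}. The approximation of indicator functions of the increments by short Dirichlet polynomials comes from \cite{ABR1,ABR2}. Our use of barriers follows those papers and Bramson \cite{B}.

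The second step is to control the contribution of the zeros, which make $|\zeta|$ smaller. As in \cite{BF,BFH}, we use the inequalities of Carneiro and Chandee \cite{CC}. In the spirit of Soundararajan \cite{S} and Harper \cite{H1}, we let the length of the sum over primes depend on the point. When a length fails, we detect the failure by a moment that uses almost the whole range of the mean value theorem. This gives the exponent $1/2$ in Theorem \ref{thm:RH}.

Section \ref{sec:disc} contains the proof of Theorem \ref{thm:disc}. Section \ref{sec:max} treats the maximum of $S_n$, and Section \ref{sec:zeta} deduces Theorems \ref{thm:uncond} and \ref{thm:RH}.

\section{The discrepancy bounds over many scales}\label{sec:disc}

Besides Theorem \ref{thm:disc}, we need an upper bound that allows large increments and close pairs of points. Define the measures
\[
\mu_j:=\nu+C_1e^{-\sqrt j-10|y|}\,dy,
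\]
where $C_1$ is a large constant. We use the same letters $\nu$ and $\mu_j$ for the product measures on $\mathbf R^2$.

Let $w$ be admissible of length $\lambda$, and fix $h,h'\in[-1,1]$. For $d=1$ put $\mathbf Y_k=Y_k(h)$, and for $d=2$ put $\mathbf Y_k=(Y_k(h),Y_k(h'))$. We say that $(j,d)$ is \emph{allowed at $k$} if $1\leq j\leq\min(k,n-k)+1$ and, when $d=2$, also $|h-h'|\geq e^{j-1-k}$. Put $\lambda_k=e^k$ for $k<n$ and $\lambda_n=\lambda$.

\begin{prop}\label{prop:dom}
Let $\mathcal K\subseteq\{1,\dots,n\}$. For $k\in\mathcal K$, let $(j_k,d_k)$ be allowed at $k$. Let $I_k\subseteq[-H_k,H_k]^{d_k}$ be a product of $j_k$-cells, where $H_k\leq n$. Suppose that
\begin{equation}\label{length}
\sum_{k\in\mathcal K}\big(e^{j_k/2}+H_k/50+4\big)\lambda_k\leq L/5.
\end{equation}
If $\mathcal E$ is the event that $\mathbf Y_k\in I_k$ for all $k\in\mathcal K$, then
\[
\PP[\mathcal E]\ll\prod_{k\in\mathcal K}\mu_{j_k}(I_k).
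\]
Moreover, if $i\in\mathcal K$ and $d_i=1$, then
\[
\E\big[|Y_i'(h)|\one_{\mathcal E}\big]\ll e^{i+2\sqrt{j_i}}\prod_{k\in\mathcal K}\mu_{j_k}(I_k).
\]
\end{prop}

Let $X(p)$ be independent and uniformly distributed on the unit circle, and extend $X$ completely multiplicatively. We write $\Er$ and $\|\cdot\|_q$ for the expectation and the norms in this model. A polynomial in the $X(p)$ and $\overline{X(p)}$ becomes a function of $t$ when we put $X(p)=p^{-it}$. We write $F(h)$ for the result of replacing $X(p)$ by $X(p)p^{-ih}$ in $F$, and $F'$ for the derivative in $h$. The norms of $F(h)$ and $F'(h)$ do not depend on $h$.

\begin{lem}\label{lem:mv}
Let $F=\sum c(a,b)X(a)\overline{X(b)}$, summed over coprime $a\leq A$ and $b\leq B$.
\begin{enumerate}
\item If $A,B\leq T^{1/4}$, then $\E F=\Er F+O(T^{-1/2}\|F\|_2)$.
\item If $AB\leq T$, then $\E\max_{|h|\leq1}|F(h)|^2\ll\|F\|_2^2+\|F\|_2\|F'\|_2$.
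\end{enumerate}
\end{lem}

\begin{proof}
The frequencies $\log(a/b)$ are at least $1/(AB)$ apart. The mean value theorem of Montgomery and Vaughan \cite{MV} therefore gives
\[
\E|F|^2=(1+O(AB/T))\|F\|_2^2.
\]
Polarization, applied to $F$ and $1$, gives the first claim. The second follows from $\max|F|^2\leq\int_{-1}^1(|F|^2+2|FF'|)\,dh$ and the Cauchy--Schwarz inequality.
\end{proof}

\begin{lem}\label{lem:mom}
Let $Z=\sum_pb_pX(p)$ be a finite sum with $\sum|b_p|^2\leq v$ and $\sum|b_p\log p|^2\leq v\Theta^2$. For integers $s\geq1$,
\[
\|Z^s\|_2^2\leq(sv)^s,\qquad\|(\Re Z)^s\|_2^2\ll(sv/e)^s.
\]
The derivatives of $Z^s$ and $(\Re Z)^s$ satisfy the same bounds multiplied by $(s\Theta)^2$.
\end{lem}

\begin{proof}
Expanding the power gives $\Er|Z|^{2s}\leq s!\,v^s$. By rotation invariance, $\Er(\Re Z)^{2s}=\binom{2s}{s}4^{-s}\Er|Z|^{2s}$. Now use Stirling's formula, and use H\"older's inequality for the derivatives.
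\end{proof}

For $Y_k$ we may take $v\asymp1$ and $\Theta\asymp e^k$, by \eqref{adm}. The next lemma is the discrepancy bound at one scale. Its proof is given in Section \ref{sec:block}.

\begin{lem}\label{lem:block}
There is a constant $j_0\geq2$ with the following property. Let $(j,d)$ be allowed at $k$, with $j\geq j_0$, and let $I\subset\mathbf R^d$ be a product of $j$-cells. There is a real polynomial $U^+$ in $\mathbf Y_k$, of degree at most $e^{j/2}$, such that
\[
U^+\geq\one_{\mathbf Y_k\in I},\qquad\|U^+\|_2\ll1,\qquad\Er U^+=\nu(I)+O(e^{-j/10}).
\]
If $d=1$, there is also a minorant $U^-\leq\one_{\mathbf Y_k\in I}$ with the same degree, norm and mean estimates.
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:disc}]
The pair $(j_k,1)$ is allowed at $k$, and so is $(j_k,2)$ when $|h-h'|\geq e^{-K/2}$. Since $\nu(I_k)\gg j_k^{-2}\exp(-j_k^{2/5})$, the polynomials of Lemma \ref{lem:block} satisfy
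\[
\Er U_k^\pm=\nu(I_k)\big(1+O(e^{-j_k/20})\big).
\]
The same holds for the majorant of $I_k\times I_k'$. We have $j_k\geq K/2$, and each value occurs at most twice. So the relative errors have sum $O(1/K)$.

Put $Q=S_n(h)-S_{n-K}(h)$, so that $\|Q^2\|_2\ll K$. The indicator function of the first event is at most $\prod_kU_k^+$. By telescoping, it is at least
\[
\prod_kU_k^+-\sum_k(U_k^+-U_k^-)\prod_{i\neq k}U_i^+-\frac{Q^2}{K^2}\prod_kU_k^+.
\]
We have $\sum_ke^{j_k/2}e^k\ll e^{n-K/2}\ll e^{-K/2}L$. Thus the first part of Lemma \ref{lem:mv} applies to every product when $K$ is large. In the random model the factors are independent, and this gives the stated main term.

The error from Lemma \ref{lem:mv} is $T^{-1/2}e^{O(n)}$. It is negligible, because the main term is at least $e^{-O(n^2)}=T^{-o(1)}$. The second claim follows in the same way from the majorants with $d=2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:dom}]
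Fix $k$ and drop it from the notation. Let $r$ be the distance from $I$ to the origin in the maximum norm. If $r<1$, put $V=1$. Otherwise some coordinate $Y$ of $\mathbf Y$ satisfies $|Y|\geq r$ on $I$, and we put $V=(Y/r)^{2s}$ with $s=\lceil r/100\rceil$. Then $V\geq\one_{\mathbf Y\in I}$, and $V$ has degree at most $H/50+2$. For $r\geq1$, Lemma \ref{lem:mom} gives $\|V\|_4\leq(C/r)^s$. In both cases
\begin{equation}\label{Vbound}
\|V\|_4\ll e^{-50r}.
\end{equation}
On the other hand,
\[
\mu_j(I)\geq\nu(I)+\big(C_1j^{-2}e^{-\sqrt j-10(r+1)}\big)^d.
\]
Use the majorant $U^+$ if $j\geq j_0$ and $r\leq\sqrt j$, and use $V$ otherwise. If $C_1$ is large, the chosen majorant has mean at most $\mu_j(I)$ in the random model.

Now multiply over $k$ and apply Lemma \ref{lem:mv}, which \eqref{length} permits. The error is negligible as before, since $\prod\mu_{j_k}(I_k)\geq e^{-O(n^2)}$.

For the second claim, use the majorant $e^i(1+e^{-2i}Y_i'(h)^2)V$ at $k=i$. By \eqref{Vbound} and Lemma \ref{lem:mom}, its $L^2$ norm is $\ll e^{i-50r}\ll e^{i+2\sqrt{j_i}}\mu_{j_i}(I_i)$.
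\end{proof}

\subsection{Proof of Lemma \ref{lem:block}}\label{sec:block}

Put $\Delta=e^{j/10}$. For an interval $J$ of length at most $1$, the Beurling--Selberg construction \cite{V} gives functions $F^-\leq\one_J\leq F^+$ with
\[
F^\pm(y)=\int_{-\Delta}^\Delta f^\pm(u)e^{iuy}du,\qquad
F^\pm,f^\pm\ll1,\qquad\int_{\mathbf R}|F^\pm-\one_J|\ll\frac1\Delta.
\]
For $d=1$ let $F$ be either of these functions. For $d=2$ let $F$ be the product of the majorants of the two sides of $I$. In each case $\int F\,d\nu=\nu(I)+O(1/\Delta)$.

We first compute $\Er F(\mathbf Y_k)$. Since $j\geq2$, we have $k<n$. By \eqref{adm}, $w(\log p)=1+O(e^{-j})$ on $\mathcal P_k$. The prime number theorem gives
\[
\sum_{p\in\mathcal P_k}p^{-1-i\eta}=\int_{e^{k-1}}^{e^k}e^{-i\eta\xi}\frac{d\xi}\xi+O(e^{-k})\qquad(|\eta|\leq2).
\]
This is $1+O(e^{-j})$ for $\eta=0$. When $d=2$, it is $O(e^{-j})$ for $\eta=h-h'$.

For $u\in[-\Delta,\Delta]^d$ write $u\cdot\mathbf Y_k=\sum_p\Re(z_pX(p))$. The estimates above show that
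\[
\sum_p|z_p|^2=|u|^2+O(\Delta^2e^{-j}),\qquad\sum_p|z_p|^4\ll\Delta^4e^{-j}.
\]
The Bessel function satisfies $|J_0(x)|\leq1$ and $J_0(x)=e^{-x^2/4}+O(x^4)$ for real $x$. Hence
\[
\Er e^{iu\cdot\mathbf Y_k}=\prod_pJ_0(|z_p|)=e^{-|u|^2/4}+O(\Delta^4e^{-j}).
\]
Integration in $u$ gives $\Er F(\mathbf Y_k)=\nu(I)+O(\Delta^{-1}+\Delta^6e^{-j})$.

Next let $D$ be the largest even integer not exceeding $e^{j/2}$. Let $F_D$ be the Taylor polynomial of $F$ of degree $D-1$. Then
\[
|F(y)-F_D(y)|\leq G(y):=C\Delta^2(2\Delta|y|)^D/D!\qquad(y\in\mathbf R^d),
\]
and $G$ is a polynomial. If $j_0$ is large, Lemma \ref{lem:mom} gives
\[
\|G(\mathbf Y_k)\|_2\ll\Delta^2(C\Delta/\sqrt D)^D\ll e^{-j}.
\]
We take $U^+=(F_D+G)(\mathbf Y_k)$ when $F$ is the majorant, and $U^-=(F_D-G)(\mathbf Y_k)$ when $F$ is the minorant. \qed

\section{Estimates on the maximum of the prime sums}\label{sec:max}

The two results of this section are as follows. Put
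\[
\ell_0=\big\lceil\sqrt{n\log n}\,\big\rceil,\qquad n_1=n-\lceil3\log n\rceil.
\]

\begin{prop}\label{prop:large}
Let $w$ be admissible of length $L/100$. For each $\varepsilon>0$ there is a $C$ such that, for large $T$,
\[
\PP\Big[\max_{|h|\leq1}S_n(h)\geq m_n-C\Big]\geq1-\varepsilon.
\]
\end{prop}

\begin{prop}\label{prop:small}
Suppose that $c\geq\sqrt n\log^2n$, and let $w$ be admissible of length $L/\ell_0$. For real $a$, let $\Omega(a)$ be the event that the following two conditions hold for every $|h|\leq1$:
\begin{enumerate}
\item $|Y_k(h)|\leq\ell_0$ for all $k\leq n_1$;
\item if $S_{n_1}(h)\geq a$, then $|Y_k(h)|\leq\ell_0$ for all $k\leq n$.
\end{enumerate}
Then, uniformly in $a$ and in $y\geq1$,
\[
\PP\big[\Omega(a),\ \exists\,|h|\leq1:\ S_n(h)>m_n+y,\ S_{n_1}(h)>a+n-n_1\big]\ll ye^{-2y}.
\]
\end{prop}

The proofs rest on three ballot estimates of a familiar kind (see \cite{B,DSW}). We prove them in the form needed here. In the first two, $C_2\geq0$ is any fixed constant.

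\begin{lem}\label{lem:ballot}
Let $\xi_1,\dots,\xi_N$ be independent with mean zero. Suppose that $\E\xi_k^2\gg1$ and $\E e^{|\xi_k|}\ll1$, and let $Z_k=\xi_1+\cdots+\xi_k$. For $a\geq0$,
\[
\PP[Z_k\leq a+C_2k^{1/4}\text{ for all }k\leq N]\ll(1+a)N^{-1/2}.
\]
\end{lem}

\begin{proof}
Put $b_k=a+C_2k^{1/4}$, and let $\tau$ be the first $k$ with $Z_k>b_k$. Optional stopping gives
\[
\E[(b_N-Z_N)_+\one_{\tau>N}]=\E b_{\min(\tau,N)}+\E[(Z_\tau-b_\tau)\one_{\tau\leq N}].
\]
Both factors on the left decrease in each $\xi_k$. By Harris's inequality, the left side is at least $\frac12\E|Z_N|\,\PP[\tau>N]$. The second and fourth moments show that $\E|Z_N|\gg\sqrt N$. On the right,
\[
Z_\tau-b_\tau\leq\xi_\tau\leq\tau^{1/4}+\sum_k(\xi_k-k^{1/4})_+,
\]
and the last sum has bounded mean. So $p_N=\sqrt N\,\PP[\tau>N]$ satisfies
\[
p_N\ll1+a+\E\min(\tau,N)^{1/4}\ll1+a+\sum_{1\leq k<N}k^{-5/4}p_k.
\]
The discrete Gronwall inequality now gives $p_N\ll1+a$.
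\end{proof}

For $(y_1,\dots,y_N)\in\mathbf R^N$ we write $s_k=y_1+\cdots+y_k$ and $s_0=0$.

\begin{lem}\label{lem:mu}
Suppose that $\sum_{k\leq N}j_k^{-2}\ll1$. Let $a\geq0$ and $z\in\mathbf R$. The set on which $z\leq s_N-N\leq z+1$ and
\[
s_k-k\leq a+C_2k^{1/4},\qquad s_N-s_{N-k}-k\geq-C_2k^{1/4}\qquad(1\leq k\leq N/3)
\]
has measure $\ll(1+a)N^{-3/2}e^{-N-2z}$ with respect to $\bigotimes_k\mu_{j_k}$.
\end{lem}

\begin{proof}
We have $\int e^{2y}d\mu_j=e+O(j^{-2})$. The probability measure proportional to $e^{2y}\mu_j$ has mean $1+O(j^{-2})$. After centring, it satisfies the hypotheses of Lemma \ref{lem:ballot}. So the required measure is $\ll e^{-N-2z}$ times the probability of the set under these tilted measures.

Apply Lemma \ref{lem:ballot} to the first $\lfloor N/3\rfloor$ steps, and to the negatives of the last $\lfloor N/3\rfloor$ steps in reverse order. This gives a factor $O((1+a)/N)$. Given those steps, the sum of the others must lie in an interval of length $1$. By the Berry--Esseen theorem, this has probability $O(N^{-1/2})$.
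\end{proof}

Put $\vartheta_N=\frac{3\log N}{4N}$. Since $(\log u)/u$ decreases for $u\geq3$,
\begin{equation}\label{drift}
\vartheta_Nk\leq\tfrac34\log k+O(1)\qquad(1\leq k\leq N).
\end{equation}

\begin{lem}\label{lem:gauss}
Let $N\geq10$ and $g(x)=2\log(1+\min(x,N-x))$. Suppose that $\sum_{i\leq N}e^{-u_i}$ is less than a sufficiently small absolute constant. Let $\mathcal G\subset\mathbf R^N$ be the set on which
\[
|y_i|\leq u_i,\qquad s_i\leq(1-\vartheta_N)i+1-g(i)\qquad(1\leq i\leq N)
\]
and $-1\leq s_N-(1-\vartheta_N)N\leq0$. Then $\nu^{\otimes N}(\mathcal G)\gg e^{-N}$.
\end{lem}

\begin{proof}
Substitute $y_i=1-\vartheta_N+\xi_i$. On $\mathcal G$ we have
\[
\exp\Big(-\sum y_i^2\Big)\gg e^{-N}N^{3/2}\exp\Big(-\sum\xi_i^2\Big).
\]
It suffices to show that the conditions have probability $\gg N^{-3/2}$ when the $\xi_i$ are independent with law $\nu$. Let $Z_k$ be their partial sums.

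Let $B$ be a Brownian bridge on $[0,N]$ with variance parameter $1/2$. The event $\mathcal C=\{\max B\leq1\}$ has probability $1-e^{-4/N}$. By the Cameron--Martin formula and Jensen's inequality,
\[
\PP[\max(B+g)\leq1]\geq\PP[\mathcal C]\exp\Big(-\int_0^Ng'^2-2\int_0^N\E[B_x\mid\mathcal C]\,dg'(x)\Big).
\]
Given $\mathcal C$, the process $1-B$ is a three-dimensional Bessel bridge from $1$ to $1$. Hence $\E[|B_x|\mid\mathcal C]\ll1+\min(x,N-x)^{1/2}$, and both integrals are bounded.

The event $-1\leq Z_N\leq0$ has probability $\gg N^{-1/2}$ and is independent of the bridge $Z_i-iZ_N/N$. So the conditions other than $|y_i|\leq u_i$ have probability $\gg N^{-3/2}$.

Now condition on $\xi_i$ and delete this step. The three-part argument in the proof of Lemma \ref{lem:mu} bounds the conditional probability of those conditions by $O((1+|\xi_i|)^2N^{-3/2})$. Therefore the part with $|y_i|>u_i$ has probability $O(e^{-u_i}N^{-3/2})$. Subtracting these parts proves the lemma.
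\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:large}]
Take $K$ and $j_k$ as in Theorem \ref{thm:disc}. Put $N=n-2K$ and $\vartheta=\vartheta_N$. Implied constants in this proof do not depend on $K$.

Let $\mathcal G$ be the set of Lemma \ref{lem:gauss} with $u_i=j_{K+i}^{1/5}-1$. Let $\mathcal G^*$ be the union of the products of $j_{K+i}$-cells that meet $\mathcal G$. Then $p^*:=\nu^{\otimes N}(\mathcal G^*)\gg e^{-N}$. Let $\mathcal E(h)$ be the event that
\[
(Y_{K+i}(h))_{1\leq i\leq N}\in\mathcal G^*,\qquad|S_n(h)-S_{n-K}(h)|\leq K.
\]
On this event the sums $s_i=S_{K+i}(h)-S_K(h)$ satisfy
\begin{equation}\label{path}
s_i\leq(1-\vartheta)i+2-g(i)\quad(0\leq i\leq N),\qquad|s_N-(1-\vartheta)N|\leq2.
\end{equation}
Let $\mathcal H=e^{-N-K}\mathbf Z\cap[-1,1]$ and $\mathcal N=\sum_{h\in\mathcal H}\one_{\mathcal E(h)}$. By Theorem \ref{thm:disc},
\[
\E\mathcal N=(1+O(K^{-1}))p^*|\mathcal H|\gg e^K.
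\]
By the same theorem, the pairs with $|h-h'|\geq e^{-K/2}$ contribute at most $(1+O(K^{-1}))(\E\mathcal N)^2$ to $\E\mathcal N^2$.

For any other pair $h\neq h'$, let $b\in[0,N]$ be the least integer with $|h-h'|\geq e^{-K-b}$. We claim that
\begin{equation}\label{pair}
\PP[\mathcal E(h)\cap\mathcal E(h')]\ll e^{-N}e^{-(N-b)-g(b)}.
\end{equation}
At $h$ we keep \eqref{path}. At $h'$ we keep only its consequence
\begin{equation}\label{path2}
s_N-s_i\geq(1-\vartheta)(N-i)+g(i)-4\qquad(b\leq i\leq N).
\end{equation}
Apply Proposition \ref{prop:dom} at the scales $k=K+i$, with $H_k=j_k^{1/5}+1$ and with the allowed pairs
\[
(\min(i,N-i)+1,\,1)\quad\text{for }i\leq b,\qquad(\min(i-b,N-i)+1,\,2)\quad\text{for }i>b.
\]
The sum in \eqref{length} is $O(e^{n-K/2})$, so that condition holds. Passing to unions of cells changes every partial sum by $O(1)$. The probability in \eqref{pair} is therefore $\ll$ the product of the measures of the sets \eqref{path} and \eqref{path2}, each relaxed by $O(1)$.

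By Lemma \ref{lem:mu} and \eqref{drift}, the first measure is $\ll N^{-3/2}e^{-N+2\vartheta N}=e^{-N}$. This proves \eqref{pair} if $b=N$. Otherwise put $N'=N-b$, and split the second set according to the integer part $z$ of $s_N-s_b-(1-\vartheta)N'$. Here $z\geq g(b)-O(1)$, and \eqref{path2} gives $s_i-s_b\leq i-b+z+O(1)$. So the second measure is
\[
\ll\sum_{z\geq g(b)-O(1)}(1+|z|)N'^{-3/2}e^{-N'+2\vartheta N'-2z}\ll e^{-N'-g(b)}.
\]
This proves \eqref{pair}.

For each $h$ there are $O(e^{N+K/2})$ such points $h'$ with $b=0$, and $O(e^{N-b})$ with a given $b\geq1$. Since $\sum_be^{-g(b)}\ll1$, we obtain
\[
\E\mathcal N^2\leq(1+O(K^{-1}))(\E\mathcal N)^2+\E\mathcal N+O(e^{3K/2}).
\]
Hence $\PP[\mathcal N=0]\ll1/K$. Finally, $|S_K(h)|$ is bounded in terms of $K$, and $(1-\vartheta)N\geq m_n-2K$. So $\mathcal E(h)$ implies $S_n(h)\geq m_n-C(K)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:small}]
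Define the barrier
\[
B_k=(1-\vartheta_n)k+y+\log(1+\min(k,n-k)),
\]
so that $B_n=m_n+y$. Put
\[
f_k=\begin{cases}S_k-B_k&\text{if }k\leq n_1,\\
\min\big(S_k-B_k,\ S_{n_1}-a-(k-n_1)\big)&\text{if }k>n_1.\end{cases}
\]
On the event in question $\max f_n>0$. Let $N$ be the least index with $\max f_N>0$, and consider any $h$ with $f_N(h)>-1$.

If $N>n_1$, then $S_{n_1}(h)>a+k-n_1$ for $n_1\leq k<N$. So in all cases the inequalities $f_k(h)\leq0$ for $k<N$, together with $\Omega(a)$, give
\begin{equation}\label{cross}
\begin{gathered}
S_k(h)\leq B_k\quad(k<N),\qquad S_N(h)>B_N-1,\\
|Y_k(h)|\leq\ell_0\quad(k\leq N).
\end{gathered}
\end{equation}
Call this event $\mathcal A_N(h)$. The function $\min(1,(1+f_N)_+)$ is Lipschitz and has maximum $1$ on $[-1,1]$. Its maximum is at most its integral plus its total variation. Therefore
\begin{equation}\label{sob}
1\leq\int_{-1}^1\Big(1+\sum_{i\leq N}|Y_i'(h)|\Big)\one_{\mathcal A_N(h)}\,dh.
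\end{equation}

For a fixed $N$, we bound the mean of the right side by Proposition \ref{prop:dom}. Take $d_k=1$, $j_k=\min(k,N-k)+1$ and $H_k=\ell_0+1$. In \eqref{length} the terms $k<n$ contribute $O(\ell_0e^n)=o(L)$, and the term $k=n$ contributes at most $L/40$. Also $\sum_{i\leq N}e^{i+2\sqrt{j_i}}\ll e^N$ and $\sum j_k^{-2}<4$. So the mean is $\ll e^N$ times the $\bigotimes\mu_{j_k}$-measure of the set
\[
s_k\leq B_k+4\quad(k<N),\qquad s_N\geq B_N-5.
\]
On this set $s_N-s_{N-k}-k\geq-\vartheta_nk-\log(1+k)-9$ for $1\leq k\leq N/3$. By \eqref{drift} we may apply Lemma \ref{lem:mu}, summing over unit intervals for $s_N$. The mean of the right side of \eqref{sob} is then
\[
\ll yN^{-3/2}e^{-2(B_N-N)}\ll\frac{ye^{-2y}}{(1+\min(N,n-N))^2}.
\]
Markov's inequality and summation over $N$ complete the proof.
\end{proof}

\section{The minimum of $\zeta(s)$ near the $1/2$-line}\label{sec:zeta}

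Put $W(h)=-\log|\zeta(\frac12+\alpha+i(t+h))|$. All maxima below are over $|h|\leq1$. We have to compare $\max W$ with $m_n$. For a weight $w$, write
\begin{equation}\label{split}
-\Re\sum_{m\geq2}\frac{\Lambda(m)w(\log m)}{m^{1/2+i(t+h)}\log m}=S_n(h)+R(h),
\end{equation}
where $R$ contains the term $m=2$ and the higher prime powers. If $0\leq w(\xi)\ll1+\xi$ and $w$ vanishes for $\xi>L/100$, then Lemma \ref{lem:mv} gives
\begin{equation}\label{powers}
\E\max|R|^2\ll1.
\end{equation}
Suppose that $w$ is admissible, $k<n$ and $2ne^k\leq L$. Applying Lemmas \ref{lem:mv} and \ref{lem:mom} to $Y_k^n$, we find that
\begin{equation}\label{early}
\PP[\max|Y_k|>\ell_0]\ll ne^k(Cn/\ell_0^2)^n\ll e^{-n}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:uncond}]
Let $x=T^{1/200}$ and
\[
\Lambda_x(m)=\Lambda(m)\min\Big(1,\Big(2-\frac{\log m}{\log x}\Big)_+\Big).
\]
Let $s=\sigma+i(t+h)$ with $\sigma\geq1/2$, and let $\rho=\beta+i\gamma$ run over the nontrivial zeros. Selberg's formula \cite[Theorem 14.20]{T} gives
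\[
\frac{\zeta'}{\zeta}(s)=-\sum_m\frac{\Lambda_x(m)}{m^s}
+\frac1{\log x}\sum_\rho\frac{x^{\rho-s}-x^{2(\rho-s)}}{(s-\rho)^2}+O\Big(\frac{x^{2-\sigma}}{T^2}\Big).
\]
We also use Selberg's density estimate $N(\frac12+\delta,T)\ll T^{1-\delta/4}L$, valid uniformly for $\delta\geq0$ \cite[Theorem 9.19(C)]{T}.

This estimate has two consequences. First, outside an event of probability $O(Le^{-c/8})=o(1)$, no zero has $\beta>\frac12+\frac\alpha2$ and $|\gamma-t|\leq2$. Second, the sum
\[
\sum_\rho\frac{x^{2(\beta-1/2)_+}}{1+(\gamma-t)^2}
\]
has mean $O(L)$, so it is at most $L^2$ with probability $1-o(1)$.

When both properties hold and $\sigma\geq\frac12+\alpha$, we have $|s-\rho|\gg\alpha(1+|\gamma-t|)$. The sum over zeros in Selberg's formula is then $O(L^4x^{1/2-\sigma})$. Since $x^{-\alpha}\leq L^{-5}$, integration in $\sigma$ gives
\[
W(h)=S_n(h)+R(h)+o(1)
\]
uniformly in $h$. The weight here is $w(\xi)=e^{-\alpha\xi}\min(1,(2-\xi/\log x)_+)$, which is admissible of length $L/100$. Now \eqref{upper} follows from Proposition \ref{prop:large} and \eqref{powers}.

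To prove \eqref{lower} we shorten the weight. Let $k\geq n$ satisfy $e^{k-1}<L/100$, and put $u=e^{k-n}$. Let $Z$ be the sum of $w(\log p)p^{-1/2-i(t+h)}$ over a given subset of the primes with $e^{k-1}<\log p\leq e^k$. Lemma \ref{lem:mom} applies with $v=Ce^{-u/4}$ and $\Theta=e^k$. For $r=\lceil20n/u\rceil$ we have $re^k\leq20ne^n+e^k\leq L$. Applying Lemma \ref{lem:mv} to $Z^r$, we get
\[
\PP\big[\max|Z|>(Cr)^{1/2}e^{-u/16}\big]\ll re^ke^{-ur/8}\ll nue^{-n-u/40}.
\]
The sum of these bounds over $k$ is $o(1)$. We use them separately for the primes with $\log p\leq L/\ell_0$ and for those with $\log p>L/\ell_0$. The latter occur only when $u\geq c/\ell_0\geq n^{1/3}$.

It follows that, with probability $1-o(1)$, truncating $w$ at $L/\ell_0$ changes $S_n$ by $o(1)$, and the truncated $Y_n$ satisfies $\max|Y_n|\ll\sqrt n$. The truncated weight is admissible, and \eqref{early} applies to every $k<n$. So with probability $1-o(1)$ we have $\max|Y_k|\leq\ell_0$ for all $k\leq n$.

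Proposition \ref{prop:small} with $a=-n^2$, together with \eqref{powers}, now gives
\begin{equation}\label{goal}
\PP[\max W>m_n+2y+C]\ll ye^{-2y}+y^{-2}+o(1)
\end{equation}
for each fixed $y\geq1$. This proves \eqref{lower}.
\end{proof}

From now on we assume RH. For $100\leq\ell\leq n$ put $\lambda=L/\ell$, and define
\[
w_\ell^\pm(\xi)=\xi\int_\alpha^\infty\frac{\sinh(\sigma(\lambda-\xi)_+)}{\cosh(\sigma\lambda)\mp1}\,d\sigma,
\qquad E_\ell=\ell\log\frac1{1-e^{-c/\ell}}.
\]
Note that $E_\ell\leq\ell\log(1+\ell/c)$. For $\xi\leq\lambda$ the integrand equals
\[
\frac{e^{-\sigma\xi}-e^{-\sigma(2\lambda-\xi)}}{(1\mp e^{-\sigma\lambda})^2}.
\]
This is $e^{-\sigma\xi}+O(e^{-\sigma\lambda})$ for $\sigma\lambda\gg1$, and $O(1/(\sigma\lambda))$ for $\sigma\lambda\leq1$. Hence $w_\ell^\pm$ is admissible of length $\lambda$ whenever $\alpha\lambda\gg1$. In general $\alpha\lambda\gg1/n$, and we have
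\begin{equation}\label{wbound}
0\leq w_\ell^\pm(\xi)\leq e^{-\alpha\xi}\Big(1+O\Big(\frac{\xi\log n}\lambda\Big)\Big)\qquad(\xi\leq\lambda).
\end{equation}
In particular, \eqref{powers} holds for all of these weights.

The next lemma is essentially due to Carneiro and Chandee \cite{CC}; see also \cite{BF}. We derive it from the extremal functions for the Poisson kernel given in \cite{CCM}.

\begin{lem}\label{lem:explicit}
Let $P_\ell^\pm(h)$ be the sum \eqref{split} with $w=w_\ell^\pm$. Uniformly for $100\leq\ell\leq n$ and $|h|\leq1$,
\[
P_\ell^-(h)-\ell\log2-O(1)\leq W(h)\leq P_\ell^+(h)+E_\ell+O(1).
\]
\end{lem}

\begin{proof}
Let $\tau=t+h$ and $\alpha\leq\sigma\leq2$. The Hadamard product gives
\[
\Re\frac{\zeta'}\zeta\Big(\frac12+\sigma+i\tau\Big)
=\sum_\gamma\frac\sigma{\sigma^2+(\gamma-\tau)^2}-\frac12\log\frac\tau{2\pi}+O\Big(\frac1T\Big).
\]
The functions
\[
f^\pm(u)=\frac\sigma{\sigma^2+u^2}\cdot\frac{\cosh(\sigma\lambda)-\cos(\lambda u)}{\cosh(\sigma\lambda)\mp1}
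\]
are entire, and $f^-(u)\leq\sigma/(\sigma^2+u^2)\leq f^+(u)$ for real $u$. Their Fourier transforms are
\[
\widehat{f^\pm}(\xi)=\int_{\mathbf R}f^\pm(u)e^{-iu\xi}du=\frac{\pi\sinh(\sigma(\lambda-|\xi|)_+)}{\cosh(\sigma\lambda)\mp1}.
\]
Apply the Guinand--Weil explicit formula (see \cite{CC}) and Stirling's formula. Since $f^\pm(u)\ll L^{O(1)}e^{\lambda/2}(1+|u|)^{-2}$ for real $u$ and on the lines $\operatorname{Im}u=\pm\frac12$, we obtain
\[
\sum_\gamma f^\pm(\gamma-\tau)=\frac{\widehat{f^\pm}(0)}{2\pi}\log\frac\tau{2\pi}
-\frac1\pi\sum_m\frac{\Lambda(m)}{\sqrt m}\widehat{f^\pm}(\log m)\cos(\tau\log m)+O(1).
\]
Here $\widehat{f^\pm}(0)/(2\pi)=\frac12\pm(e^{\sigma\lambda}\mp1)^{-1}$ and $\log(\tau/2\pi)\leq L$.

Now integrate over $\alpha\leq\sigma\leq2$. The integral of $\Re\zeta'/\zeta$ is $W(h)+O(1)$. Extending the integral in the sum over $m$ to infinity costs $O(\sum m^{-5/2})=O(1)$.
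\end{proof}

The weight $w_{100}^-$ is admissible of length $L/100$. So Lemma \ref{lem:explicit}, Proposition \ref{prop:large} and \eqref{powers} prove the first assertion of Theorem \ref{thm:RH}.

For the other two assertions write
\[
P_\ell^+=A_\ell+\Re Q_\ell+R_\ell,\qquad
Q_\ell(h)=-\sum_{\log p>e^{n_1}}\frac{w_\ell^+(\log p)}{p^{1/2+i(t+h)}}.
\]
Here $A_\ell$ and $R_\ell$ are the sums $S_{n_1}$ and $R$ formed with $w_\ell^+$.

\begin{lem}\label{lem:mixed}
Let $\ell$ and $q$ be integers in $[\ell_0,n]$, and let $-\infty\leq V\leq2n$. Let
\[
Z(h)=\sum_{e^{n_1}<\log p\leq L/q}b_p\,p^{-i(t+h)},\qquad b_p\ll p^{-1/2-\alpha}\log n.
\]
Then
\[
\PP[\exists\,|h|\leq1:\ A_\ell(h)\geq V,\ |Z(h)|\geq q]\ll n^2e^{n-V_+^2/n}\Big(\frac{C\log^3n}q\Big)^q.
\]
The bound remains true if we omit both the condition on $Z$ and the last factor.
\end{lem}

\begin{proof}
We have $e^{n_1}\ll L/n^3$. By \eqref{wbound}, Lemma \ref{lem:mom} applies to $A_\ell$ with $v=n+C$ and $\Theta\asymp e^n$. It applies to $Z$ with $C\log^3n$ in place of $v$, and with the same $\Theta$.

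Let $r=\lfloor V_+^2/v\rfloor\leq4n$ and $F=A_\ell^rZ^{q-1}$. In the notation of Lemma \ref{lem:mv},
\[
\log(AB)\leq2re^{n_1}+(1-1/q)L\leq L.
\]
The two factors of $F$ are independent in the random model. Hence
\[
\E\max|F|^2\ll ne^n(rv/e)^r(Cq\log^3n)^{q-1},
\]
where a power with exponent $r=0$ is read as $1$. On the event in question, $\max|F|^2\geq V^{2r}q^{2q-2}$. Also
\[
\Big(\frac{rv}{eV^2}\Big)^r\leq e^{-r}\ll e^{-V_+^2/n}.
\]
Markov's inequality gives the bound. For the last statement take $F=A_\ell^r$.
\end{proof}

We can now finish the proof of Theorem \ref{thm:RH}. Put $\ell_1=\lceil2n/\log n\rceil$. By \eqref{powers}, and by Lemma \ref{lem:mixed} with $V=-\infty$, with probability $1-o(1)$ we have
\[
\max|R_\ell|\leq\ell\quad(\ell_0\leq\ell\leq\ell_1),\qquad\max|Q_{\ell_1}|\leq\ell_1.
\]
We work on this event. For each $h$, let $\ell(h)$ be the least integer $\ell\in[\ell_0,\ell_1]$ with $|Q_\ell(h)|\leq\ell$.

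Suppose that $W(h)\geq U$, where $U\leq2n$, and that $\ell(h)=\ell>\ell_0$. Then $|Q_{\ell-1}(h)|>\ell-1$, and Lemma \ref{lem:explicit} gives $A_\ell(h)\geq U-E_\ell-3\ell$. Apply Lemma \ref{lem:mixed} with $q=\ell-1$, using the inequality $V_+^2/n\geq\eta V-\eta^2n/4$. For every $1\leq\eta\leq2$ this gives
\begin{multline}\label{fail}
\PP[\exists\,|h|\leq1:\ W(h)\geq U,\ \ell(h)>\ell_0]\\
\ll n^3e^{n+\eta^2n/4-\eta U}\sum_{\ell_0<\ell\leq\ell_1}\Big(\frac{C(1+\ell/c)^\eta\log^3n}{\ell}\Big)^\ell.
\end{multline}

Under the hypothesis of the second assertion, $c\geq\sqrt n\log^2n$. Take $\eta=2$ and $U=m_n$. Since
\[
\frac{(1+\ell/c)^2}\ell\leq\frac2{\ell_0}+\frac{2n}{c^2}\ll\frac1{\log^4n},
\]
the right side of \eqref{fail} is $O(n^{9/2}2^{-\ell_0})=o(1)$.

It remains to treat the points with $\ell(h)=\ell_0$. We have $c/\ell_0\gg(\log n)^{3/2}$. Thus $E_{\ell_0}=o(1)$, and $w=w_{\ell_0}^+$ is admissible of length $L/\ell_0$.

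Put $a=n-3\ell_0$. The event $\Omega(a)$ has probability $1-o(1)$. Indeed, \eqref{early} deals with $k\leq n_1$. For each $k>n_1$, Lemma \ref{lem:mixed} with $q=\ell_0$ and $V=a$ bounds the probability of failure by
\[
O\big(n^2e^{6\ell_0}(C\log^3n/\ell_0)^{\ell_0}\big)=o(1/n).
\]
Suppose now that $\max|R_{\ell_0}|\leq y$, $\ell(h)=\ell_0$ and $W(h)>m_n+2y+C$. By Lemma \ref{lem:explicit},
\[
S_n(h)>m_n+y,\qquad S_{n_1}(h)>m_n-\ell_0>a+n-n_1.
\]
Proposition \ref{prop:small} and \eqref{powers} therefore give \eqref{goal}. This proves the second assertion.

For the third assertion we may assume that $\varepsilon\leq1/2$. Take
\[
\eta=\frac1{1-\kappa},\qquad U=\Big(\frac1\eta+\frac\eta4+\varepsilon\Big)n\geq(1+\varepsilon)n.
\]
Since $c\gg\ell^\kappa$, we have $(1+\ell/c)^\eta\ll\ell$. The right side of \eqref{fail} is then
\[
\ll n^4e^{-\varepsilon n}(C\log^3n)^{\ell_1}=o(1).
\]
If $\ell(h)=\ell_0$, then $W(h)\leq A_{\ell_0}(h)+o(n)$. By the last statement of Lemma \ref{lem:mixed}, $\max A_{\ell_0}\leq(1+\varepsilon/2)n$ with probability $1-o(1)$. Hence $\max W\leq U$ with probability $1-o(1)$, and Theorem \ref{thm:RH} is proved.

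The estimate \eqref{fail} shows where the method stops. The conjectured lower bound calls for $\eta=2$, and then the terms with $\ell>c^2$ are not small. The loss $E_\ell$ is the size of the effect of about $\ell$ zeros gathered within distance $\alpha$ of one point. We do not know how to show that such clusters are rare enough.

\end{document}
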